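# Counting Flows and Ramsey's Theorem in Bounded Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramsey's theorem for graphs is a standard test of how much counting a weak theory of arithmetic can do. It is known to be unprovable in $T^1_2(\alpha)$ and provable in $T^3_2(\alpha)$. We close this gap by proving it in $T^2_2(\alpha)$, with the usual bound of $\lfloor\frac12\log_2N\rfloor$ on the size of the homogeneous set. It follows that the Ramsey search problem reduces to coloured polynomial local search, and that the Ramsey formulas have quasipolynomial-size Res(log) refutations. The proof uses flows, that is, uniform sequences of simple steps. In the first part, we glue polynomially many encodings, each decodable only up to a short list, while keeping the lists short. In the second part, we use this to bound the size of a set that is repeatedly split in an adaptive way.

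**Keywords.** Bounded arithmetic, Ramsey's theorem, weak pigeonhole principle, total search problems.

## 1 Introduction

A basic way to understand a fragment of bounded arithmetic is to determine which counting arguments it supports. For the relativized theories $T^k_2(\alpha)$, the weak pigeonhole principle is well understood. Paris, Wilkie and Woods [12] proved it in bounded arithmetic. Maciel, Pitassi and Woods [11] brought it down to $T^2_2(\alpha)$, and it is unprovable in $T^1_2(\alpha)$.

The situation for Ramsey's theorem has been less complete. Let RAM be the statement that every two-colouring of the pairs from $N$ points has a homogeneous set of size $\lfloor\frac12\log_2N\rfloor$. Pudlák [14] proved RAM in bounded arithmetic, and Chiari and Krajíček [5] showed that $T^1_2(\alpha)$ does not prove it. Jeřábek [6] proved it by approximate counting, in a subtheory of $T^3_2(\alpha)$. To our knowledge, the second level has remained undecided. For instance, in the account of Kołodziejczyk and Thapen [7], the search problems for the weak pigeonhole and ordering principles lie at the second level, while the Ramsey problem is placed only at the third. We settle the question.

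**Theorem 1.1.** $T^2_2(\alpha)$ proves RAM.

The difficulty is as follows. The usual proof of RAM repeatedly picks a vertex and splits the remaining vertices by the colour of their edge to it. To turn this into an injection, the choices must be canonical, for example by always picking the least vertex. The injection then needs an NP oracle, and its weak pigeonhole principle costs an extra level of induction. Counting by hashing meets the same cost, because "no other element has this hash value" is a coNP condition.

Our approach resembles Akbar Tabatabai's theory of flows [1]. There, a proof is recast as a uniform sequence of implications of fixed complexity. Sequences are built by gluing, and their length reflects the induction used. The steps of polynomially long flows are non-deterministic: they supply a list of candidates instead of a single one. We work with encodings, giving up unique decoding so that every encoding can stay in $\Sigma^b_1$. Two kinds of flows appear.

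#### List flows

A list flow is a polynomially long uniform sequence of $\Sigma^b_1$ encodings, each decodable up to a polynomially long list. Under composition the list sizes multiply, and soon no bounded formula can mention a whole list. Our gluing lemma keeps the lists polynomial at the price of polylogarithmically many extra bits per step.

The main new ingredient is a pruning lemma, which finds a short hash that almost halves every list at once. Its proof needs only the injective weak pigeonhole principle for $\Sigma^b_1$ relations. The reason is that two large sublists of the same list overlap, and the overlap determines a missing part of the hash key.

#### Covering flows

A covering flow is a polynomially long sequence of families of sets, in which each set is covered by a few sets from the preceding family. The covers need not be canonical or computable. We show that $S^3_2(\alpha)$ proves the expected size bound along such a flow. Ramsey's theorem follows, and Buss's conservation theorem moves it to $T^2_2(\alpha)$.

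Several ingredients come from earlier work. Lemma 3.2 is the argument of [11], included to show that it applies to $\Sigma^b_1$ relations. Certifying that a set is small by a hash function goes back to Sipser [17]. Its use in bounded arithmetic, with Cartesian powers to improve precision, is due to Jeřábek [6]. Our table hash is a form of tabulation hashing [4]. Lemmas 3.3 and 4.1 are related in spirit to cryptographic transformations of multi-collision-resistant hash functions, particularly those of Rothblum and Vasudevan [16], who use algebraic codes to break up collisions of constant size. Here the collisions have polynomial size. From [1] we take the terminology of flows and gluing, but we do not invoke its witnessing theorems.

Section 2 fixes conventions and states the results we cite. Section 3 proves two pigeonhole principles for codes. Section 4 develops list flows, and Section 5 treats covering flows and their applications.

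## 2 Preliminaries

We use the language with a symbol for every polynomial-time algorithm with oracle $\alpha$, and we omit $\alpha$ from the names of formula classes. The theory $T^2_2(\alpha)$ has induction for $\Sigma^b_2$ formulas. The theory $S^3_2(\alpha)$ has length induction, LIND, for $\Sigma^b_3$ and $\Pi^b_3$ formulas. It also proves the corresponding replacement schemes, so sharply bounded quantifiers can be ignored when counting alternations [2].

We cite three results.

**Theorem 2.1** (Buss [3]). Every $\forall\Sigma^b_3$ sentence provable in $S^3_2(\alpha)$ is provable in $T^2_2(\alpha)$.

**Theorem 2.2** ([8, 9]; see also [18]). Suppose $T^2_2(\alpha)$ proves a $\forall\Sigma^b_1$ sentence.

1. The associated search problem is many-one reducible to coloured polynomial local search, CPLS.
2. The CNF expressing the failure of the sentence at $N$ has a Res(log) refutation of size $2^{(\log N)^{O(1)}}$. The lines of this refutation are disjunctions of conjunctions of $(\log N)^{O(1)}$ literals.

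**Theorem 2.3** (Chiari and Krajíček [5]). $T^1_2(\alpha)$ does not prove RAM.

In RAM the colouring is given by $\alpha$ and the homogeneous set is given as a list, so RAM is a $\forall\Sigma^b_1$ sentence.

A number is *small* if it is the length of some number. Small numbers are closed under addition and multiplication. Below, all lengths of strings, lists and flows, all bounds on loads, and all primes are small. For such quantities the base theory PV counts exactly. It proves Bertrand's postulate for them, and it proves that a nonzero polynomial of degree less than $n$ over a prime field has fewer than $n$ roots.

By a *polynomial flow* we mean a sequence $H(0),\dots,H(r)$ of instances of one $\Sigma^b_3$ or one $\Pi^b_3$ formula, where $r$ is small and each instance implies the next. By LIND, $H(0)$ then implies $H(r)$. Unlike in [1], we allow the individual implications to be proved in $S^3_2(\alpha)$.

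**Until Subsection 5.3, all statements are proved in $S^3_2(\alpha)$.** A statement about a $\Sigma^b_1$ relation is a scheme, with one instance for each formula. Parameters are always allowed.

Given a prime $q$, we read a string $x\in\{0,1\}^n$ as a polynomial of degree less than $n$ over $\mathbb F_q$, and write $x(j)$ for its value at $j$. A point $j$ *separates* a list of distinct strings if their values at $j$ are distinct.

**Lemma 2.4.** If $q>nK^2$, every list of at most $K$ distinct strings of length $n$ is separated by some $j\in\mathbb F_q$.

*Proof.* There are fewer than $K^2$ pairs, and the difference of each pair has fewer than $n$ roots. ∎

## 3 Codes and Pigeonhole Principles

**Definition 3.1.** A *code* from $\{0,1\}^n$ to $\{0,1\}^m$ is a $\Sigma^b_1$ relation $R(x,u)$ between these sets. If $R(x,u)$ holds, we say that the *pigeon* $x$ is in the *hole* $u$. The code is *total on* $X$ if every $x\in X$ is in some hole, and *total* if it is total on $\{0,1\}^n$. It has *load at most* $K$ if no hole contains $K+1$ distinct pigeons.

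Having load at most $K$ is a $\Pi^b_1$ property. The load does not increase if we pad holes with zeros or fix some bits of the pigeons, and we do both without comment.

The composite of a uniform sequence of codes of small length is again a code, because it asserts the existence of a path of intermediate strings. If all the codes are total, so is the composite, by $\Sigma^b_1$-LIND. If all have load at most $1$, so does the composite: compare two paths backwards from a common endpoint.

**Lemma 3.2** (Weak pigeonhole principle [11]). If $n>m$, no total code from $\{0,1\}^n$ to $\{0,1\}^m$ has load at most $1$.

*Proof.* We may assume $n=m+1$ and $m\ge1$. Suppose such a code exists. Applying it $m$ times to the first $m+1$ bits of a string gives a total code $R$ from $\{0,1\}^{2m}$ to $\{0,1\}^m$ of load at most $1$.

An *instruction* is either a pair $(0,y)$ with $y\in\{0,1\}^m$, or the symbol $1$. Its *bit* is $0$ in the first case and $1$ in the second. Each instruction names a code on $\{0,1\}^m$ of load at most $1$:

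- $(0,y)$ relates $z$ to $u$ if $R(yz,u)$;
- $1$ relates $y$ to $u$ if $R(yz,u)$ for some $z$.

For instructions $I_1,\dots,I_i$ with bits $b_1,\dots,b_i$, consider the composite that applies $I_i$ first and $I_1$ last. Let $H(i)$ say that there are $i$ instructions whose composite relates every string to some string beginning with $b_1\cdots b_i$. This is a $\Sigma^b_3$ formula, and $H(0)$ is trivial.

Assume $H(i)$, with $i<m$. Then $R$ followed by the composite relates every $yz$ to a string beginning with $b_1\cdots b_i$. If there is a $y$ such that every $yz$ has such an image with next bit $0$, append the instruction $(0,y)$. Otherwise, for every $y$ some $yz$ has such an image with next bit $1$, and we append the instruction $1$. In both cases $H(i+1)$ holds.

Thus $H(m)$ holds. It puts all pigeons in one hole of a code of load at most $1$, a contradiction. ∎

Larger loads are easy to handle when the compression is strong enough.

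**Lemma 3.3** (Strong compression). Let $2^r$ be small and $n\ge r(m+1)$. No total code from $\{0,1\}^n$ to $\{0,1\}^m$ has load less than $2^r$.

*Proof.* Suppose there is such a code. Let $H(i)$ say that there is a string $a$ of length $i(m+1)$ such that every hole contains fewer than $2^{r-i}$ pigeons extending $a$. This is $\Sigma^b_2$, and $H(0)$ holds.

Let $a$ witness $H(i)$, with $i<r$, and suppose $H(i+1)$ fails. Relate $b\in\{0,1\}^{m+1}$ to $u$ if $u$ contains at least $2^{r-i-1}$ pigeons extending $ab$. This is a total code. It has load at most $1$, since two different strings $b$ related to $u$ would give $2^{r-i}$ pigeons in $u$ extending $a$. This contradicts Lemma 3.2.

Hence $H(r)$ holds, which contradicts totality. ∎

## 4 List Flows

We want to replace the strong compression in Lemma 3.3 by a saving of only polylogarithmically many bits. This requires iterating a code without letting its load grow.

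### 4.1 Pruning

A *key* is a sequence $w=(w_j)_{j\in\mathbb F_q}$ of strings of length $D$. It determines the polynomial-time function
$$
h_w(x)=\sum_{j\in\mathbb F_q}w_j\bigl(x(j)\bigr)\in\mathbb F_q .
$$
For a code $R$, let $R^w$ be the code that relates $x$ to $(u,v)$ if $R(x,u)$ and $h_w(x)=v$.

**Lemma 4.1** (Pruning). Let $R$ be a code from $\{0,1\}^n$ to $\{0,1\}^m$ of load at most $K$. Let $q$ be a prime with $nK^2<q\le2^\ell$, and let $D>m+2\ell$. Then there is a key $w$ such that $R^w$ has load at most $(K+D)/2$.

*Proof.* Put $k=\lfloor(K+D)/2\rfloor+1$, and suppose that for every $w$ some hole of $R^w$ contains $k$ distinct pigeons. In particular $k\le K$.

We define a code whose pigeons are the keys. Relate $w$ to the tuple
$$
\bigl(u,\ v,\ j,\ (w_i)_{i\ne j}\bigr)
$$
if there is a list of $k$ distinct pigeons in the hole $(u,v)$ of $R^w$ that is separated by $j$. This relation is $\Sigma^b_1$. It is total by our assumption and Lemma 2.4.

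We claim that it has load at most $1$. Suppose $w$ and $w'$ are related to the same tuple, with witnessing lists $A$ and $A'$. Both lists consist of pigeons in the hole $u$ of $R$. Hence $|A\cup A'|\le K$, and so
$$
|A\cap A'|\ge2k-K>D .
$$
For $x\in A\cap A'$ we have $h_w(x)=v=h_{w'}(x)$. The two keys agree outside position $j$, so $w_j(x(j))=w'_j(x(j))$. The points $x(j)$ are distinct because $j$ separates $A$. Thus $w_j-w'_j$ has more than $D$ roots and degree less than $D$. It follows that $w_j=w'_j$, and so $w=w'$.

Keys have $qD$ bits, while the tuples have $m+2\ell+(q-1)D<qD$ bits. This contradicts Lemma 3.2. ∎

The code in this proof never asserts that a list contains *all* the pigeons of a hole. That is why it stays in $\Sigma^b_1$.

### 4.2 Gluing

**Definition 4.2.** A *list flow of length $r$ bounded by $p$* is a uniform sequence of codes $R_0,\dots,R_{r-1}$, where $R_i$ goes from $\{0,1\}^{n_i}$ to $\{0,1\}^{n_{i+1}}$. We require that $r$, all the $n_i$ and all the loads be at most $p$. We write $x\rhd_i z$ if the composite of the first $i$ codes relates $x$ to $z$.

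**Lemma 4.3** (Gluing). Let $p=2^L$ be small, with $L\ge24$, and take a list flow of length $r$ bounded by $p$. There is a polynomial-time function $\tau$, specified by a sequence of keys and having $16rL^2$ output bits, such that the code
$$
\{(x,(z,\tau(x))):x\rhd_r z\}
$$
has load at most $2p^2$.

*Proof.* Put $D=p^2$ and $\ell=8L$, and choose a prime $q$ with $p^8/2<q\le p^8$. For a sequence of keys $\bar w$, let $\tau_{\bar w}(x)$ be the concatenation of the values $h_w(x)$ for $w$ in $\bar w$.

Let $H(i)$ say that there is a sequence $\bar w$ of $i(L+1)$ keys such that
$$
\{(x,(z,\tau_{\bar w}(x))):x\rhd_i z\}
$$
has load at most $2p^2$. This is $\Sigma^b_2$. The composite of no codes is the identity, so $H(0)$ holds.

Let $\bar w$ witness $H(i)$, with $i<r$, and replace $\rhd_i$ by $\rhd_{i+1}$ in the displayed code. The resulting code has load at most $2p^3$. Indeed, the pigeons in a hole $(z',t)$ reach $z'$ through at most $p$ different strings $z$, and each pair $(z,t)$ accounts for at most $2p^2$ of them.

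Now apply Lemma 4.1 a total of $L+1$ times, appending each new key to $\bar w$. By $\Sigma^b_2$-LIND on $f$, after $f$ applications the load is at most
$$
K_f=p^2+2p^3/2^f .
$$
Here we use $(K_f+D)/2=K_{f+1}$. The hypotheses of Lemma 4.1 hold at each application:

- $n_0K_f^2\le9p^7<q$;
- the holes have at most $p+8pL(L+1)\le p+16pL^2$ bits, and $p+16pL^2+2\ell<p^2=D$.

Since $K_{L+1}=2p^2$, we obtain $H(i+1)$.

Thus $H(r)$ holds. Its function $\tau_{\bar w}$ has $8rL(L+1)\le16rL^2$ output bits, and we pad it with zeros. ∎

**Theorem 4.4** (Pigeonhole principle for lists). Let $p=2^L$ be small, with $L\ge24$. If $m\le p$ and $n\ge m+400L^3$, then no total code from $\{0,1\}^n$ to $\{0,1\}^m$ has load at most $p$.

*Proof.* Put $G=400L^3$ and suppose $R$ is such a code. We may assume $n=m+G$. By carrying $p-m$ further bits unchanged, we may also assume $m=p$.

Start with a string of length $p+pG$, and repeatedly apply $R$ to its first $p+G$ bits. After $p$ steps the length is $p$. Each step is total and has load at most $p$. Since $p+pG\le p^2$, these steps form a list flow of length $p$ bounded by $p^2$.

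Lemma 4.3, with $p^2$ in place of $p$, gives a total code from $p+pG$ bits to $m'=p+64pL^2$ bits. Its load is at most $2p^4<2^{4L+2}$. But
$$
(4L+2)(m'+1)\le5L\cdot65pL^2\le p+pG ,
$$
which contradicts Lemma 3.3. ∎

## 5 Covering Flows and Arithmetic

We now measure sets by hash functions of small load. Combining the hash functions of two sets would double the description at every step of a flow. So we first show how to replace any code by a hash function of a fixed form.

### 5.1 Table hashes

A *table* with $\ell$ output bits is a function $\Theta:\mathbb F_q\times\mathbb F_q\to\{0,1\}^\ell$, written as a string of $q^2\ell$ bits. It determines the function
$$
g_\Theta(x)=\bigoplus_{j\in\mathbb F_q}\Theta\bigl(j,x(j)\bigr).
$$
We say that $\Theta$ has *load less than $P$ on $X$* if no $P$ distinct elements of $X$ have the same value under $g_\Theta$. For a $\Sigma^b_1$ set $X$, this is a $\Pi^b_1$ property.

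**Lemma 5.1** (Rehashing). Let $X\subseteq\{0,1\}^n$ be a $\Sigma^b_1$ set, let $P\ge2$, and let $q>nP^2$ be prime. Let $p=2^L$ be small, with $L\ge24$ and $p\ge q^2\ell$. Suppose that a code $C$ of load at most $p$, with holes of length $m$, is total on $X^P$, and that
$$
(P-1)\ell\ge m+400L^3 .
$$
Then some table with $\ell$ output bits has load less than $P$ on $X$.

*Proof.* Suppose not. We define a code whose pigeons are the tables. Relate $\Theta$ to $(u,\Theta')$ if there is a tuple $\bar x=(x_1,\dots,x_P)$ of distinct elements of $X$ such that:

- $g_\Theta(x_1)=\dots=g_\Theta(x_P)$;
- $C(\bar x,u)$ holds;
- $\Theta'$ is the string obtained from $\Theta$ by deleting the $P-1$ entries $(j,x_i(j))$, for $2\le i\le P$, where $j$ is the least point separating $\bar x$.

This is a code, and it is total by our assumption and Lemma 2.4.

The pair $(\bar x,\Theta')$ determines $\Theta$. The tuple $\bar x$ determines $j$ and the deleted positions. The value $g_\Theta(x_1)$ uses no deleted entry. For $i\ge2$, the equation $g_\Theta(x_i)=g_\Theta(x_1)$ involves exactly one deleted entry, and so determines it.

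Distinct tables in a hole $(u,\Theta')$ therefore have distinct witnesses $\bar x$, all lying in the hole $u$ of $C$. So our code has load at most $p$. Its pigeons have $q^2\ell\le p$ bits, and its holes have
$$
m+q^2\ell-(P-1)\ell\le q^2\ell-400L^3
$$
bits. This contradicts Theorem 4.4. ∎

### 5.2 The size bound

**Definition 5.2.** Let $b\ge1$, and let $2^b$ and $2^e$ be small. A *covering flow* on $\{0,1\}^n$ of length $r$, branching $2^b$ and base $2^e$ is a uniformly $\Sigma^b_1$ family of sets $X_{t,a}\subseteq\{0,1\}^n$. Here $t\le r$ is the *level*, and the index $a$ ranges below some bound. We require that:

- every set at level $0$ has at most $2^e$ elements;
- every set at level $t+1$ is contained in a union of at most $2^b$ sets at level $t$.

The second condition only asserts that a cover exists. No method of finding it is assumed.

**Theorem 5.3.** If $\{0,1\}^n$ is a set at level $r$ of such a covering flow, then $n\le rb+e$.

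*Proof.* We first reduce to $b=1$ and $e=0$, by defining a new flow of length $rb+e$.

- At level $t<e$, take all sets given by lists of at most $2^t$ strings.
- At level $e+tb+i$, where $0\le i<b$, take all unions of at most $2^i$ old sets of level $t$.

An old set of level $0$ is exhausted by a longest list of its distinct elements, which exists by $\Sigma^b_1$-LIND. Splitting lists and unions in half shows that the new flow has branching $2$ and base $1$.

So assume $b=1$ and $e=0$, and suppose for a contradiction that $n>r$.

*Parameters.* Choose a small $s=2^\sigma\ge n$ with $\sigma\ge50$. Put
$$
M=s^2,\qquad P=s^4,\qquad \ell_t=t\,(M+s/2),
$$
and choose a prime $q$ with $s^{11}<q\le s^{12}$. Then $q>nMP^2$. For $t\le r$ we have $\ell_t\le2s^3$ and $q^2\ell_t\le s^{28}$.

We will use Lemma 4.3 with $p=s^8$. We will use Lemma 5.1 and Theorem 4.4 with $p=s^{28}$. The corresponding losses are
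$$
\lambda=16(8\sigma)^2\qquad\text{and}\qquad G=400(28\sigma)^3 ,
$$
and both are at most $s/8$.

*The flow.* Regard elements of $(X_{t,a})^M$ as strings of length $nM$. Let $H(t)$ be the statement

> for every $a$, some table with $\ell_t$ output bits has load less than $P$ on $(X_{t,a})^M$.

This is a $\Pi^b_3$ formula. The statement $H(0)$ holds because each $(X_{0,a})^M$ has at most one element.

Assume $H(t)$, with $t<r$. Let $X$ be a set at level $t+1$, and choose sets $Y_0,Y_1$ at level $t$ with $X\subseteq Y_0\cup Y_1$. Let $g_0,g_1$ be the table hashes that $H(t)$ provides for $Y_0^M$ and $Y_1^M$. We build a list flow of length $P+2$ whose composite is total on $(X^M)^P=X^{MP}$.

The first code takes a tuple $\bar x$ and guesses a pattern $\pi\in\{0,1\}^{MP}$ such that $x_i\in Y_{\pi_i}$ for all $i$. It lists the entries with $\pi_i=0$ in order and cuts them into blocks of $M$ entries, filling an incomplete block by repeating its last entry. It then does the same with the entries having $\pi_i=1$. This produces $P$ or $P+1$ blocks. If there are only $P$, it repeats the last block. The output is
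$$
(\pi,B_1,\dots,B_{P+1}).
$$
This output determines $\bar x$, so the first code has load at most $1$. Moreover, $\pi$ alone determines for each $i$ the side $c_i\in\{0,1\}$ from which $B_i$ was formed, and $B_i\in Y_{c_i}^M$.

For $i=1,\dots,P+1$, the next code checks that $B_i\in Y_{c_i}^M$ and replaces $B_i$ by $g_{c_i}(B_i)$. It leaves everything else unchanged. Each of these codes has load less than $P$.

Every tuple in $X^{MP}$ has a suitable pattern, by $\Sigma^b_1$-LIND, so the composite is total on $X^{MP}$. All the strings involved have length at most $s^6+(P+1)\cdot2s^3\le s^8$. Hence the list flow is bounded by $s^8$.

By Lemma 4.3, there is a code that is total on $(X^M)^P$, has load at most $2s^{16}\le s^{28}$, and has holes of length
$$
m=MP+(P+1)\ell_t+(P+2)\lambda .
$$
Now
$$
\begin{aligned}
(P-1)\ell_{t+1}-m-G
&=(P-1)\frac s2-M-2\ell_t-(P+2)\lambda-G\\
&\ge(3P-7)\frac s8-5s^3\;>\;0 .
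\end{aligned}
$$
Lemma 5.1, applied to $X^M$, gives a table with $\ell_{t+1}$ output bits and load less than $P$ on $X^M$. Since $X$ was arbitrary, $H(t+1)$ holds.

*The contradiction.* By $\Pi^b_3$-LIND we obtain $H(r)$. Applied to the set $\{0,1\}^n$, it gives a total code from $nM$ bits to $\ell_r$ bits with load less than $P$. Since $r<n\le s$,
$$
nM-\ell_r\ge M-rs/2\ge s^2/2\ge G .
$$
This contradicts Theorem 4.4. ∎

### 5.3 Ramsey's theorem and other applications

We first prove the iterated choice principle behind Ramsey's theorem. It is a weak form of the long choice principle of [13].

**Theorem 5.4.** Let $Q(v_1,\dots,v_i;x)$ be a $\{0,1\}$-valued polynomial-time function, with oracle $\alpha$, of a list of strings and a string. Then $T^2_2(\alpha)$ proves the following. For every small $d\ge1$ there are distinct strings $v_1,\dots,v_{d+1}$ of length $d+2$ such that, for each $i\le d$, the value $Q(v_1,\dots,v_i;v_j)$ is the same for all $j>i$.

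*Proof.* The statement is $\forall\Sigma^b_1$, so by Theorem 2.1 we may argue in $S^3_2(\alpha)$. Suppose it fails for $d$.

Consider sequences $\beta=(v_1,c_1,\dots,v_f,c_f)$ of strings of length $d+2$ and bits, and call $f\le d$ the *depth* of $\beta$. Say that $\beta$ is *consistent* if the $v_i$ are distinct and $Q(v_1,\dots,v_i;v_j)=c_i$ whenever $i<j\le f$. For consistent $\beta$, put
$$
V_\beta=\{x\notin\{v_1,\dots,v_f\}:Q(v_1,\dots,v_i;x)=c_i\text{ for all }i\le f\}.
$$
For inconsistent $\beta$, put $V_\beta=\varnothing$.

By our assumption, $V_\beta$ is empty at depth $d$. At any smaller depth there is a $v$ such that
$$
V_\beta\subseteq\{v\}\cup V_{\beta v0}\cup V_{\beta v1}. \tag{1}
$$
Indeed, take any $v\in V_\beta$, or any string at all if $V_\beta$ is empty.

Let $e$ be least with $d\le2^e$. Then $e\le d$ and $2^e$ is small. Using (1) and $\Pi^b_1$-LIND on $i\le e$, we see that every $V_\beta$ of depth $d-i$ has fewer than $2^i$ elements.

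Put $W_\beta=V_\beta\cup\{v_1,\dots,v_f\}$. For $t\le d-e$, let level $t$ consist of the sets $W_\beta$ of depth $d-e-t$. The sets at level $0$ have at most $2^e+d\le2^{e+1}$ elements. By (1), $W_\beta\subseteq W_{\beta v0}\cup W_{\beta v1}$. So this is a covering flow of length $d-e$, branching $2$ and base $2^{e+1}$.

Its last level contains $\{0,1\}^{d+2}$, which is $W_\beta$ for the empty sequence. Theorem 5.3 gives $d+2\le(d-e)+(e+1)$, a contradiction. ∎

*Proof of Theorem 1.1.* Let $k=\lfloor\frac12\log_2N\rfloor$. We may assume $k\ge2$. Put $d=2k-3$. Strings of length $d+2$ can be regarded as vertices, since $2^{d+2}\le N$.

Apply Theorem 5.4 with $Q(v_1,\dots,v_i;x)$ equal to the colour of the pair $\{v_i,x\}$, and equal to $0$ if $x=v_i$. We obtain distinct vertices $v_1,\dots,v_{d+1}$ such that, for each $i\le d$, all edges from $v_i$ to later vertices have one colour $c_i$. Some colour occurs at least $k-1$ times among $c_1,\dots,c_{2k-3}$. The corresponding $k-1$ vertices, together with $v_{d+1}$, form a homogeneous set of size $k$. ∎

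The *Ramsey formula* for $N$ has a variable for each pair of vertices. For each set of $\lfloor\frac12\log_2N\rfloor$ vertices, it has two clauses, saying that the set is neither a clique nor independent.

**Corollary 5.5.**

1. The least $k$ such that $T^k_2(\alpha)$ proves RAM is $2$.
2. The Ramsey search problem is many-one reducible to CPLS.
3. The Ramsey formulas have Res(log) refutations of size $2^{(\log N)^{O(1)}}$.

*Proof.* Combine Theorem 1.1 with Theorems 2.2 and 2.3. ∎

The third part contrasts with resolution, where these formulas require exponential size [15]. The reduction in the second part cannot be reversed in the relativized setting, by the results of [7].

Theorem 5.3 also applies to other arguments that split a set repeatedly. We record two examples, with search problems of the kind studied in [10].

**Corollary 5.6.** $T^2_2(\alpha)$ proves the following.

1. *(Multi-collisions.)* If $2^e$ is small, every total code from $\{0,1\}^{m+e+1}$ to $\{0,1\}^m$ has a hole with more than $2^e$ pigeons.
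2. *(Sunflowers.)* Let $(S_x)_{x\in\{0,1\}^n}$ be a polynomial-time family of $k$-element sets, given as lists. Let $k,z\ge2$, let $2^b\ge kz$ be small, and let $n>kb$. Then either two indices name the same set, or some $z$ of the sets form a sunflower.

*Proof.* Both statements are $\forall\Sigma^b_2$, so we may argue in $S^3_2(\alpha)$.

For the first, suppose the load is at most $2^e$. At level $t\le m$, take for each prefix of length $m-t$ the set of pigeons that lie in some hole with that prefix. This is a covering flow of length $m$, branching $2$ and base $2^e$. Its last level contains $\{0,1\}^{m+e+1}$, contradicting Theorem 5.3.

For the second, suppose both alternatives fail. At level $t\le k$, take the sets $X_C=\{x:C\subseteq S_x\}$ with $|C|=k-t$. Those at level $0$ have at most one element. If $|C|<k$, choose a longest list of indices in $X_C$ whose petals $S_x\setminus C$ are pairwise disjoint. It has fewer than $z$ members, so the union $U$ of these petals has fewer than $kz$ elements. By maximality, the petal of every $x\in X_C$ meets $U$. Hence
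$$
X_C\subseteq\bigcup_{u\in U}X_{C\cup\{u\}} .
$$
This is a covering flow of length $k$, branching $2^b$ and base $1$, with $X_\varnothing=\{0,1\}^n$. Theorem 5.3 gives $n\le kb$, a contradiction. ∎

**Remark 5.7.** Our arguments count $\Sigma^b_1$ sets. They do not establish the weak pigeonhole principle for functions computed with an NP oracle. In particular, we do not decide whether every search problem in the class APPROX of [7] reduces to CPLS.
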